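\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The stochastic Euler equation with noise as rough as the velocity]
{The 3D stochastic Euler fluid equation with noise as rough as the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local well-posedness and a Beale--Kato--Majda criterion for the 3D Euler
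equation with Lie transport noise, for vorticity in $W^{s,2}$ and every $s>3/2$.
Homogeneous or non-degenerate noise needs only the regularity $W^{s+1,2}$ of the
velocity, and this is optimal. For arbitrary noise, half a derivative more is enough.
Some extra hypothesis is unavoidable: we construct a smooth initial vorticity and a
single noise field in $W^{s+1,2}$ for which there is no local solution in $W^{s,2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how regular the noise must be for the stochastic Euler model of
Holm \cite{Holm} to retain two properties of deterministic Euler flow. The first is
local existence and uniqueness in every Sobolev space above the critical one. The
second is the blow-up criterion of Beale, Kato and Majda \cite{BKM}. Crisan, Flandoli
and Holm \cite{CFH} proved local well-posedness and this criterion for vorticity in
$W^{2,2}$, with noise fields considerably smoother than the fluid velocity. In
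applications the noise fields are extracted from velocity data, so one would like to
assume no more about them than about the velocity.

\medskip\paragraph{\bf The stochastic Euler equation.}
On $\T^3=\R^3/\mathbb{Z}^3$, the vorticity $\omega=\curl v$ obeys
\begin{equation}\label{strat}
d\omega+[v,\omega]\,dt+\sum_k[\xi_k,\omega]\circ dB^k_t=0,
\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
Here $[u,f]=u\cdot\nabla f-f\cdot\nabla u$, the $\xi_k$ are given divergence-free
fields, and the $B^k$ are independent Brownian motions. We write $H^q=W^{q,2}$, with
norm $\|\cdot\|_q$. If $\omega\in H^s$ then $v\in H^{s+1}$, so the natural hypothesis is
\begin{equation}\label{H}
\sum_k\|\xi_k\|_{s+1}^2<\infty. \tag{H}
\end{equation}

In \cite{CFH}, where $s=2$, one assumes \eqref{H}, that $\xi_k\in C^4$, and that the
constants in certain bounds on Lie derivatives are summable. Crisan, Holm, Leahy and
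Nilssen \cite{CHLN} treat all integers $s\ge2$ and rough path drivers, with finitely
many fields of class at least $W^{s+3,\infty}$. Goodair \cite{Go} treats integers
$s\ge2$ and infinitely many fields, square summable in $W^{s+6,\infty}$; his theorem
also covers noise without stretching. For smooth enough noise, Lagrangian methods give
local existence in H\"older spaces \cite{FL} and in Sobolev spaces of real order
\cite{LO}. See \cite{KTW} for pseudo-differential and jump noise. To our knowledge, no
earlier result reaches the regularity \eqref{H}.

\medskip\paragraph{\bf Main results.}
The obstacle is the It\^o--Stratonovich drift of the particle paths,
\[
b=\sum_k\xi_k\cdot\nabla\xi_k=\dv\sum_k\xi_k\otimes\xi_k ,
\]
which \eqref{H} places only in $H^s$. It vanishes for spatially homogeneous noise.

\begin{theorem}[Existence, uniqueness and blow-up criterion]\label{intro1}
Let $s>3/2$. Assume \eqref{H} and any one of the following:
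\begin{itemize}
\item[(A)] $b\in H^{s+1}$;
\item[(B)] the vectors $\xi_k(x)$ span $\R^3$ at every $x\in\T^3$;
\item[(C)] $\sum_k\|\xi_k\|_{s+3/2}^2<\infty$.
\end{itemize}
Then every initial vorticity in $H^s$ generates a unique maximal solution of
\eqref{strat}, with continuous paths in $H^s$. If its lifetime $\tau_{\max}$ is finite,
then $\int_0^{\tau_{\max}}\|\omega_t\|_{B^0_{\infty,\infty}}dt=\infty$.
\end{theorem}

The range of $s$ is that of the deterministic theory, which fails at $s=3/2$
\cite{BL}. The Besov norm is weaker than the $L^\infty$ norm used in \cite{CFH,CHLN};
the deterministic form of this refinement is due to Kozono, Ogawa and Taniuchi
\cite{KOT}. Condition (B) holds on an open dense subset of the space defined by
\eqref{H}. One would therefore expect \eqref{H} alone to suffice. It does not.

\begin{theorem}[Sharpness]\label{intro2}
Let $s>3/2$.

i) For homogeneous noise of Kraichnan type, \eqref{H} is also necessary for local
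existence in $H^s$.

ii) There are a smooth initial vorticity and a single field $\xi\in H^{s+1}$, smooth
away from one point, for which \eqref{strat} has no solution in $H^s$ on any
non-trivial random time interval.
\end{theorem}

Theorem \ref{intro1} rests on an identity which shows that $b$ is the only source of
derivative loss in the energy estimate. In cases (B) and (C) we regularise $b$ by a
change of coordinates, following the idea of Zvonkin \cite{Zv}; see also \cite{FGP}.
The counterexample uses the response of the fluid to the noise. Inertial waves in a
vortex core are tuned so that they nearly cancel the vertical displacement which the
noise imposes on a layer of particles. The oscillations of $b$ then accumulate along
these particles instead of averaging out.

We do not determine whether, for arbitrary noise, the half derivative in (C) can be
replaced by a smaller positive amount.

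\medskip\paragraph{\bf Plan of the paper.}
\begin{itemize}
\item Section \ref{s2} sets the notation and states the bounds on Lie derivatives and
the precise form of the results.
\item Section \ref{s3} proves the main results. Subsections
\ref{s-coord}--\ref{s-bkm} give Theorem \ref{intro1}, and Subsections
\ref{s-hom}--\ref{s-non} give Theorem \ref{intro2}.
\item Section \ref{s4} contains the technical results: the construction of the
coordinates, the \emph{a priori} estimates, norm inflation, and the bounds on Lie
derivatives.
\end{itemize}

\section{Assumptions and main results}\label{s2}

\subsection{Setting and notation}

Frequencies $p$ range over $2\pi\mathbb{Z}^3$. We put $\jb p=(1+|p|^2)^{1/2}$,
$\Lambda=(1-\Delta)^{1/2}$ and $\|f\|_q=\|\Lambda^qf\|_{L^2}$. The $L^2$ pairing is
$\ip\cdot\cdot$ and the supremum norm is $\|\cdot\|_\infty$. The subspace of
divergence-free fields of zero mean in $H^q$ is $H^q_\sigma$. We denote by $P_n$ the
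projection onto frequencies $|p|\le n$, and by $K=\curl(-\Delta)^{-1}$ the Biot--Savart
operator, so that $v=K\omega$. Throughout, $s>3/2$ is fixed.

We shall meet fields $u$ with non-zero divergence. We therefore use the Lie derivative
of the 2-form associated with a divergence-free field $f$:
\[
\Lie_uf=[u,f]+(\dv u)f=\curl(f\times u).
\]
This field is divergence free with zero mean, and
\begin{equation}\label{low}
\|\Lie_uf\|_{-1}\le\|u\|_\infty\|f\|_0,\qquad
\|\Lie_uf\|_{q-1}\le C\|u\|_{C^1}\|f\|_q\quad(0\le q\le1).
\end{equation}
As in \cite{CFH}, we interpret \eqref{strat} through its It\^o form
\begin{equation}\label{ito}
d\omega+\Lie_{K\omega}\omega\,dt+\sum_k\Lie_{\xi_k}\omega\,dB^k
=\frac12\sum_k\Lie_{\xi_k}^2\omega\,dt .
\end{equation}

Besides the usual Sobolev embeddings and product rules, we use three standard facts.

\emph{It\^o's formula} holds for $\|f\|_0^2$ if $f$ is bounded in $H^1$, its drift is
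bounded in $H^{-1}$, and its noise coefficients are bounded in $\ell^2(L^2)$ \cite{KR}.

\emph{Composition.} For $q>5/2$, the $H^q$ diffeomorphisms of $\T^3$ are open among
the $H^q$ maps and form a group, and $(f,\eta)\mapsto f(\eta)$ is continuous in $H^q$
\cite{IKT}. By interpolation with $L^2$, the map $f\mapsto f(\eta)$ is bounded on
$H^{q'}$ for $0\le q'\le q$, locally uniformly in $\eta$.

\emph{The Kato--Ponce inequality} \cite{KP,KPV}. For $q>1$, $2\le a<\infty$ and
$1/a+1/a'=1/2$,
\begin{equation}\label{KP}
\|[\Lambda^q,g]h\|_0\le C\big(\|\nabla g\|_\infty\|h\|_{q-1}
+\|\Lambda^qg\|_{L^a}\|h\|_{L^{a'}}\big).
\end{equation}

\subsection{Assumptions on the noise and bounds on Lie derivatives}

We always assume that the $\xi_k$ are divergence free and that
$\sum_k\|\xi_k\|_{C^1}^2<\infty$. The latter follows from \eqref{H}. By \eqref{low}, it
gives a meaning to \eqref{ito} in $H^{-1}$.

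Call a Fourier multiplier $M$ \emph{admissible} if its symbol $m\in C^2(\R^3)$ is real,
even and bounded, and $|\partial^\alpha m(p)|\le C_M\jb p^{s-|\alpha|}$ for
$|\alpha|\le2$. The main example is $M_n=\Lambda^sJ_n$, where $J_n$ has symbol
$\vartheta(p/n)$ for a radial $\vartheta\in C_c^\infty$ equal to $1$ on the unit ball.
In this example $C_M$ is independent of $n$.

\begin{lemma}\label{key}
Let $M$ be admissible, $f\in H^s_\sigma$ and $u\in H^{s+1}$. With $C=C(s,C_M)$,
\begin{align}
|\ip{M\Lie_uf}{Mf}|&\le C\|u\|_{s+1}\|f\|_s^2,\label{k1}\\
\big|\ip{M(\Lie_u^2+\Lie_{u\cdot\nabla u})f}{Mf}+\|M\Lie_uf\|_0^2\big|
&\le C\|u\|_{s+1}^2\|f\|_s^2.\label{k2}
\end{align}
For $M=I$ and $u\in C^1$, both bounds hold with $\|u\|_{C^1}$ and $\|f\|_0$ on the
right. Moreover, uniformly in $n$,
\begin{equation}\label{k3}
|\ip{M_n\Lie_uf}{M_nf}|\le
C\big(\|u\|_{C^1}\|f\|_s+\|u\|_{s+1}\|f\|_\infty\big)\|f\|_s .
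\end{equation}
\end{lemma}

The proof is in Subsection \ref{s-lie}. Cancellations between the two It\^o corrections
are known for smoother coefficients \cite{GK,CFH,Go,KTW}. What matters in \eqref{k2}
is that the loss of a derivative is confined to the term $\Lie_{u\cdot\nabla u}$.
Summing \eqref{k2} over fields $u_k$, and applying \eqref{k1} only to the sum
$\sum_ku_k\cdot\nabla u_k$, we obtain
\begin{equation}\label{k4}
\Big|\sum_k\big(\ip{M\Lie_{u_k}^2f}{Mf}+\|M\Lie_{u_k}f\|_0^2\big)\Big|
\le C\Big(\sum_k\|u_k\|_{s+1}^2+\Big\|\sum_ku_k\cdot\nabla u_k\Big\|_{s+1}\Big)\|f\|_s^2 .
\end{equation}
For $M=I$ the same holds with $C^1$ norms and $\|f\|_0$.

\subsection{Statement of the results}

The Brownian motions are defined on a filtered probability space
$(\Xi,\mathcal F,\mathcal F_t,\PP)$ satisfying the usual conditions.

\begin{definition}
A \emph{local solution in $H^s$} is a pair $(\tau,\omega)$, where $\tau$ is a finite
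stopping time, $\omega_{t\wedge\tau}$ is adapted with continuous paths in
$H^s_\sigma$, and \eqref{ito} holds in integral form in $H^{-1}$ on $[0,\tau]$.

A \emph{maximal solution} is a pair $(\tau_{\max},\omega)$ with two properties:
i) $\tau_{\max}>0$ is the increasing limit of stopping times $\tau_j$ for which
$(\tau_j,\omega)$ is a local solution; ii) every local solution $(\tau,\omega')$ with
the same initial value satisfies $\tau<\tau_{\max}$ and $\omega'=\omega$ on $[0,\tau]$,
almost surely.
\end{definition}

Property ii) includes uniqueness. We write
$\|\omega\|_{B^0_{\infty,\infty}}=\sup_j\|\Delta_j\omega\|_\infty\le C\|\omega\|_\infty$,
where the $\Delta_j$ are Littlewood--Paley blocks.

\begin{theorem}\label{main}
Assume \eqref{H} and one of {\rm(A), (B), (C)}. For every $\omega_0\in H^s_\sigma$,
equation \eqref{ito} has a maximal solution in $H^s$.
\end{theorem}

\begin{theorem}\label{bkm}
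In Theorem \ref{main},
$\int_0^{\tau_{\max}}\|\omega_t\|_{B^0_{\infty,\infty}}dt=\infty$ almost surely on
$\{\tau_{\max}<\infty\}$. In particular, $\tau_{\max}$ is the same for all $s$ for which
the hypotheses hold.
\end{theorem}

\begin{remark}
Condition (B) says that $\sum_k\xi_k\otimes\xi_k$ is everywhere positive definite, so it
is open in $\ell^2(H^{s+1})$. It is dense, because three fields of large index may be
replaced by small multiples of $e_1,e_2,e_3$.
\end{remark}

\begin{theorem}\label{hom}
Let $\xi_{2j-1}=a_j\cos(\ell_j\cdot x)$ and $\xi_{2j}=a_j\sin(\ell_j\cdot x)$, where
$\ell_j\in2\pi\mathbb{Z}^3\setminus\{0\}$, $a_j\in\R^3$, $a_j\cdot\ell_j=0$ and
$\sum_j|a_j|^2|\ell_j|^2<\infty$. Let $\omega_0\in H^s_\sigma$ be any field whose values
span $\R^3$. A local solution in $H^s$ with $\PP(\tau>0)>0$ exists if and only if
\eqref{H} holds.
\end{theorem}

These noises satisfy (A), and they satisfy (B) when the $a_j$ span $\R^3$. So \eqref{H}
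is optimal in both cases.

\begin{theorem}\label{non}
There are a smooth $\omega_0\in H^s_\sigma$ and a divergence-free
$\xi\in H^{s+1}\cap C^2$, smooth away from the origin, with the following property. For
every $s'>3/2$, every local solution $(\tau,\omega)$ in $H^{s'}$ of \eqref{ito} with the
single noise field $\xi$ satisfies
\[
\limsup_{t\downarrow0}\|\omega_t\|_s=\infty\qquad\text{almost surely on }\{\tau>0\}.
\]
In particular, every local solution in $H^s$ has $\tau=0$ almost surely.
\end{theorem}

\section{Proofs of the main results}\label{s3}

\subsection{A change of coordinates}\label{s-coord}

Put $X_k=\xi_k\cdot\nabla$. The next lemma is proved in Subsection \ref{s-corr}.

\begin{lemma}\label{corr}
Under the hypotheses of Theorem \ref{main} there is $U\in H^{s+2}(\T^3;\R^3)$ such that
$\Psi=\mathrm{id}+U$ is a diffeomorphism and $\sum_kX_k^2\Psi\in H^{s+1}$. In case
{\rm(A)} we take $U=0$.
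\end{lemma}

Push vector fields and 2-forms forward by $\Psi$:
\[
\Psi_*u=(D\Psi\,u)(\Psi^{-1}),\qquad
\Psi_\#\omega=\Big(\frac{D\Psi\,\omega}{\det D\Psi}\Big)(\Psi^{-1}).
\]
Since $D\Psi\in H^{s+1}$, both maps are isomorphisms of $H^q$ for $0\le q\le s+1$. We
have $\ip{\Psi_\#\omega}{\phi}=\ip{\omega}{D\Psi^T\phi(\Psi)}$, so $\Psi_\#$ is also an
isomorphism of $H^{-1}$. Taking for $\phi$ a gradient or a constant, we see that
$\Psi_\#$ and its inverse preserve $H^q_\sigma$. The Lie derivative commutes with the
$C^2$ diffeomorphism $\Psi$, that is, $\Psi_\#\Lie_u\omega=\Lie_{\Psi_*u}\Psi_\#\omega$
for $C^1$ fields. By \eqref{low} this extends to $\omega\in H^0_\sigma$. Hence $\omega$
solves \eqref{ito} if and only if $f=\Psi_\#\omega$ solves
\begin{equation}\label{new}
df+\Lie_{\tilde Kf}f\,dt+\sum_k\Lie_{u_k}f\,dB^k=\frac12\sum_k\Lie_{u_k}^2f\,dt,
\qquad u_k=\Psi_*\xi_k,\quad\tilde K=\Psi_*K\Psi_\#^{-1}.
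\end{equation}
By the chain rule and Lemma \ref{corr},
\begin{equation}\label{good}
\sum_k\|u_k\|_{s+1}^2<\infty,\qquad
\tilde b:=\sum_ku_k\cdot\nabla u_k=\Big(\sum_kX_k^2\Psi\Big)(\Psi^{-1})\in H^{s+1}.
\end{equation}
Also, with $v=K\Psi_\#^{-1}f$,
\begin{equation}\label{Kt}
\|\tilde Kf\|_{q+1}\le C\|f\|_q\quad(0\le q\le s),\qquad
\|\tilde Kf\|_{C^1}+\|f\|_\infty\le C\|v\|_{C^1}.
\end{equation}

\subsection{Stability and local uniqueness}

We say that $f$ solves \eqref{new} \emph{with error $\varepsilon$} if it solves the
equation with additional progressively measurable terms $h_0\,dt+\sum_kh_k\,dB^k$, where
$\|h_0\|_{-1}+(\sum_{k\ge1}\|h_k\|_0^2)^{1/2}\le\varepsilon$ at all times.

\begin{proposition}\label{stab}
Let $3/2<s'\le s$, $0\le\varepsilon\le1$, and let $\tau\le T$ be a stopping time. Let
$f^1,f^2$ be continuous adapted processes in $H^{s'}_\sigma$, of norm at most $R$, which
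solve \eqref{new} with error $\varepsilon$ on $[0,\tau]$. Then
\[
\E\sup_{t\le\tau}\|f^1_t-f^2_t\|_0^2\le C\big(\|f^1_0-f^2_0\|_0^2+\varepsilon\big).
\]
The only property of the noise that is used is a bound for
$\sum_k\|u_k\|_{C^1}^2+\|\tilde b\|_{C^1}$. The constant depends only on this bound and
on $s',R,T,\Psi$.
\end{proposition}

\begin{proof}
Let $z=f^1-f^2$. The nonlinear terms differ by
$\Lie_{\tilde Kf^1}z+\Lie_{\tilde Kz}f^2$. Lemma \ref{key} with $M=I$ gives
$|\ip{\Lie_{\tilde Kf^1}z}z|\le C\|z\|_0^2$. By \eqref{Kt},
\[
\|\Lie_{\tilde Kz}f^2\|_0\le C\big(\|\tilde Kz\|_{L^6}\|\nabla f^2\|_{L^3}
+\|\tilde Kz\|_1\|f^2\|_\infty\big)\le C\|z\|_0 .
\]
Since $\|z\|_1\le2R$, the errors contribute at most $C\varepsilon$ to the drift of
$\|z\|_0^2$. It\^o's formula and \eqref{k4} with $M=I$ now give
\[
d\|z\|_0^2\le C(\|z\|_0^2+\varepsilon)\,dt+\sum_k\beta_k\,dB^k,\qquad
\sum_k\beta_k^2\le C(\|z\|_0^4+\varepsilon^2).
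\]
The Burkholder--Davis--Gundy and Gr\"onwall inequalities finish the proof.
\end{proof}

Taking $\varepsilon=0$ and localising, we see that two local solutions with the same
initial value agree as long as both exist.

\subsection{Existence of a maximal solution}

Fix $s'\in(3/2,s)$, $T>0$ and $R>\|f_0\|_{s'}$. Let $f^n$ be the Galerkin approximation
of \eqref{new}, obtained by applying $P_n$ to $f_0$ and to each term of the equation. It
solves a locally Lipschitz equation in the finite-dimensional space $P_nH^0_\sigma$, so
it exists up to $\rho_n=T\wedge\inf\{t:\|f^n_t\|_{s'}\ge R+1\}$. The following estimates
are proved in Subsection \ref{s-apriori}.

\begin{lemma}\label{apriori}
i) We have $\sup_n\E\sup_{t\le\rho_n}\|f^n_t\|_s^4<\infty$.

ii) Let $(\tau,f)$ be a local solution of \eqref{new} in $H^{s'}$ with $\tau\le T$ and
$\E\sup_{t\le\tau}\|f_t\|_s^4<\infty$. Then $f$ has continuous paths in $H^s$, and on
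$[0,\tau]$
\begin{equation}\label{energy}
d\|f\|_s^2=\alpha\,dt+\sum_k\beta_k\,dB^k,\qquad
\alpha\le C(1+\|v\|_{C^1})\|f\|_s^2,\qquad\sum_k\beta_k^2\le C\|f\|_s^4 .
\end{equation}
Here $C$ depends only on $s$, $\Psi$ and the norms in \eqref{good}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1} (Cauchy property). We have
$\|\Lie_uf\|_{1/2}\le C\|u\|_{s'}\|f\|_{s'}$ and, by \eqref{low},
$\|\Lie_u^2f\|_{-1/2}\le C\|u\|_{C^1}\|\Lie_uf\|_{1/2}$. Hence $f^n$ solves \eqref{new}
with error $Cn^{-1/2}$ on $[0,\rho_n]$. Proposition \ref{stab}, Lemma \ref{apriori} i)
and interpolation show that $\sup_{t\le\rho_n\wedge\rho_m}\|f^n_t-f^m_t\|_{s'}\to0$ in
probability as $n,m\to\infty$.

\textbf{Step 2} (a common stopping time). We use a device of Glatt-Holtz and Ziane
\cite{GZ}. Choose a subsequence $g^j=f^{n_j}$ such that, almost surely, for all large $j$,
\[
\|g^{j+1}-g^j\|_{s'}\le2^{-j-1}\quad\text{on }[0,\rho_{n_j}\wedge\rho_{n_{j+1}}].
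\]
Let $\sigma_j=T\wedge\inf\{t:\|g^j_t\|_{s'}\ge R+2^{-j}\}$. By the triangle inequality,
$\sigma_{j+1}\le\sigma_j$ for large $j$. Thus $\tau=\lim_j\sigma_j$ is a stopping time,
and $g^j$ converges in $C([0,\tau];H^{s'})$ to an adapted process $f$ with
$\|f\|_{s'}\le R$. If $\tau<T$, then $\|g^j_{\sigma_i}\|_{s'}\ge R-2^{-j}$ for all large
$j$ and all $i>j$. Letting $i\to\infty$ and then $j\to\infty$ gives
$\|f_\tau\|_{s'}=R$. In particular $\tau>0$.

By \eqref{low} and dominated convergence, we may pass to the limit in the equation for
$g^j$ stopped at $\tau\wedge\sigma_j$. So $(\tau,f)$ is a local solution in $H^{s'}$.
By Fatou's lemma and Lemma \ref{apriori}, it is a local solution in $H^s$.

\textbf{Step 3} (maximality). Let $\tau_j$ be the time obtained for $R=T=j$, where $j$
is a large integer. By uniqueness the corresponding solutions agree and the $\tau_j$
increase. Put $\tau_{\max}=\lim_j\tau_j$. If $\tau_{\max}<\infty$, then
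\begin{equation}\label{explode}
\|f_{\tau_j}\|_{s'}=j\quad\text{for all large }j.
\end{equation}
Any other local solution agrees with $f$ as long as both exist. Its paths are bounded,
so by \eqref{explode} it stops strictly before $\tau_{\max}$.
\end{proof}

\subsection{The Beale--Kato--Majda criterion}\label{s-bkm}

\begin{proof}[Proof of Theorem \ref{bkm}]
Bernstein's inequalities give, for every integer $i\ge1$,
\[
\|v\|_{C^1}\le C\sum_j\|\Delta_j\omega\|_\infty
\le Ci\,\|\omega\|_{B^0_{\infty,\infty}}+C2^{-i(s-3/2)}\|f\|_s .
\]
Let $Z=\log(e+\|f\|_s^2)$ and take $i$ comparable to a large multiple of $Z$. Then
$\|v\|_{C^1}\le C(1+\|\omega\|_{B^0_{\infty,\infty}}Z)$. By \eqref{energy} and the
concavity of the logarithm, on $[0,\tau_{\max})$,
\[
dZ\le C\big(1+\|\omega\|_{B^0_{\infty,\infty}}\big)Z\,dt+dY,\qquad
Y_t=\sum_k\int_0^{t\wedge\tau_{\max}}\frac{\beta_k}{e+\|f\|_s^2}\,dB^k .
\]
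The integrand of $Y$ is bounded in $\ell^2$, so $Y$ is a continuous martingale on
$[0,\infty)$. Consider a path for which $\tau_{\max}$ and
$\int_0^{\tau_{\max}}\|\omega\|_{B^0_{\infty,\infty}}dt$ are both finite. Gr\"onwall's
lemma bounds $Z$ on $[0,\tau_{\max})$, contrary to \eqref{explode}. The last assertion
follows from uniqueness and the embedding $H^s\subset B^0_{\infty,\infty}$.
\end{proof}

\subsection{Necessity for homogeneous noise}\label{s-hom}

\begin{proof}[Proof of Theorem \ref{hom}]
Since $b=0$, sufficiency follows from Theorem \ref{main}. Conversely, let
$(\tau,\omega)$ be a local solution with $\PP(\tau>0)>0$. The matrix
$\int\omega_0\otimes\omega_0\,dx$ is positive definite. After reducing $\tau$, we may
therefore assume that $\E\tau>0$, that $\tau$ and $\|\omega\|_s$ are bounded, and that
for some $p_0,c>0$
\begin{equation}\label{gram}
\sum_{|p|\le p_0}|\hat\omega_t(p)\cdot\ell|^2\ge c|\ell|^2
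\qquad(\ell\in\R^3,\ t\le\tau).
\end{equation}

Let $M$ have symbol $m(p)=\jb p^s\jb{p/n}^{-s}$, which is admissible uniformly in $n$,
and put $\mu=m^2$. For $(a,\ell)=(a_j,\ell_j)$ we have
\[
[ae^{\pm i\ell\cdot x},we^{ip\cdot x}]
=i\big((a\cdot p)w\mp(w\cdot\ell)a\big)e^{i(p\pm\ell)\cdot x}.
\]
It follows that $\Lie_{\xi_{2j-1}}^2+\Lie_{\xi_{2j}}^2=(a\cdot\nabla)^2$. Hence the noise
contributes $\sum_{j,p}G_{j,p}$ to the drift of $\|M\omega\|_0^2$, where, with
$w=\hat\omega_t(p)$,
\[
G_{j,p}=\frac12\sum_\pm\mu(p\pm\ell)\big|(a\cdot p)w\mp(w\cdot\ell)a\big|^2
-\mu(p)(a\cdot p)^2|w|^2 .
\]
If $|\ell|\le|p|$, expand the square and use
\[
|\mu(p+\ell)-\mu(p-\ell)|\le C|\ell|\jb p^{2s-1},\qquad
|\mu(p+\ell)+\mu(p-\ell)-2\mu(p)|\le C|\ell|^2\jb p^{2s-2}.
\]
This gives $|G_{j,p}|\le C|a|^2|\ell|^2\jb p^{2s}|w|^2$. If $|\ell|>|p|$, the negative
term of $G_{j,p}$ obeys the same bound. The sum of these bounds over $j$ and $p$ is at
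most $C\|\omega\|_s^2$. Of the remaining non-negative terms we keep those with
$|p|\le p_0$ and $|\ell_j|\ge p_1$. If $p_1$ is large, \eqref{gram} shows that their sum
is at least $c'\sum_{|\ell_j|\ge p_1}\mu(\ell_j)|a_j|^2|\ell_j|^2$, with $c'>0$ and $p_1$
independent of $n$. The nonlinear term is bounded by \eqref{k1}. Taking expectations in
It\^o's formula, we find
\[
\E\tau\sum_{|\ell_j|\ge p_1}\mu(\ell_j)|a_j|^2|\ell_j|^2\le C,
\]
uniformly in $n$. Letting $n\to\infty$ yields \eqref{H}.
\end{proof}

\subsection{Non-existence under \eqref{H} alone}\label{s-non}

We perturb a deterministic flow made of small vortex columns in a uniform stream. Put
$d_n=10^{-n}$ and $\Omega_n=e^{-1/d_n}$ for $n\ge1$. Let $h$ be smooth and periodic, with
zero mean and $h=1$ on $[-\frac14,\frac14]$. Let $\phi$ be smooth, with $\phi=1$ on
$[0,1]$ and $\phi=0$ on $[2,\infty)$. Define, by periodic extension,
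\[
\bar v_t(x)=h(x_2)e_1+\sum_{n\ge1}V_n(x_1-t,x_2-d_n),\qquad
V_n(z)=\Omega_n\,\phi(20|z|/d_n)\,(-z_2,z_1,0).
\]
The series converges in $C^\infty$. In the frame moving with velocity $e_1$, this is a
sum of a shear flow and of circular flows, with disjoint supports. So $\bar v$ is a
smooth solution of the Euler equation, with zero mean. Let $\bar\omega=\curl\bar v$ and
$\omega_0=\bar\omega_0$.

The noise will be supported in the disjoint boxes
\[
D_n=[d_n,2d_n]\times[\tfrac9{10}d_n,\tfrac{11}{10}d_n]\times[-d_n,d_n].
\]
The axis of the $n$-th column crosses $D_n$ between the times $d_n$ and $2d_n$. Up to
time $2d_n$, the support of $\bar\omega$ stays at a positive distance from
$D_{<n}:=\bigcup_{m<n}D_m$. The core of the argument is the following proposition, which
is proved in Subsection \ref{s-infl}.

\begin{proposition}[Norm inflation]\label{infl}
Let $n\ge1$, $A>\|\omega_0\|_s$ and $\varepsilon>0$. There is a smooth divergence-free
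field $\xi$, supported in $D_n$, with $\|\xi\|_{s+1}+\|\xi\|_{C^2}\le\varepsilon$, for
which \eqref{ito} has a local solution $(\rho,\omega)$ in $H^s$ such that:

i) $\rho\le2d_n$, and on $[0,\rho]$ we have $\|\omega\|_s\le A$ and $\omega=0$ near
$D_{<n}$;

ii) $\PP(\|\omega_\rho\|_s=A)\ge1-\varepsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{non}]
Let $A_n=\|\omega_0\|_s+n$. We choose $\varepsilon_n\le2^{-n}$ inductively, and let
$\xi^{(n)}$ and $(\rho_n,\omega^{(n)})$ be given by Proposition \ref{infl} for
$(n,A_n,\varepsilon_n)$, always with the same Brownian motion. Choose $q_n$ such that
\[
\PP\big(\|P_{q_n}\omega^{(n)}_{\rho_n}\|_s\ge A_n-1\big)\ge1-2/n .
\]
The field $\xi=\sum_n\xi^{(n)}$ has the stated regularity, and $\|\xi\|_{C^2}\le1$.

On $[0,\rho_n]$ the fields $\xi^{(m)}$ with $m<n$ do not act on $\omega^{(n)}$. So
$\omega^{(n)}$ solves the equation driven by $\xi$ with error
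$CA_n\sum_{m>n}\varepsilon_m$. Apply Proposition \ref{stab} with $\Psi=\mathrm{id}$,
$R=A_n$ and the exponent $s_n=\min(s,\frac32+\frac1n)$. We require the $\varepsilon_m$
with $m>n$ to be so small that, as a consequence,
\[
\PP\Big(\sup_{t\le\tau\wedge\rho_n}\|P_{q_n}(\omega_t-\omega^{(n)}_t)\|_s\ge1\Big)\le1/n
\]
for every local solution $(\tau,\omega)$ in $H^{s_n}$, driven by $\xi$, with
$\|\omega\|_{s_n}\le A_n$. This imposes finitely many conditions on each
$\varepsilon_m$, all determined at earlier stages.

Now let $(\tau,\omega)$ be a local solution in $H^{s'}$. Without changing the event
$\{\tau>0\}$, we may reduce $\tau$ so that $\|\omega\|_{s'}$ is bounded. For large $n$
the last two displays give
\[
\PP\Big(\tau\ge2d_n,\ \sup_{t\le2d_n}\|\omega_t\|_s<A_n-2\Big)\le3/n .
\]
A path with $\tau>0$ and $\limsup_{t\downarrow0}\|\omega_t\|_s<\infty$ lies in all but
finitely many of these events. By Fatou's lemma such paths form a null set.
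\end{proof}

\section{Technical results}\label{s4}

\subsection{Construction of the coordinates}\label{s-corr}

\begin{proof}[Proof of Lemma \ref{corr}]
In case (A) there is nothing to prove. Let $q=s+1$ in case (B) and $q=s+\frac32$ in case
(C), and put $S=\sum_k\|\xi_k\|_q^2$. Since $q>5/2$ and $X_k$ is antisymmetric in $L^2$,
inequality \eqref{KP} with $a=2$ gives
\[
|(X_kg,h)_q+(g,X_kh)_q|\le C\|\xi_k\|_q\|g\|_q\|h\|_q
\]
for $g\in H^q$ and smooth $h$, where $(g,h)_q=\ip g{\Lambda^{2q}h}$. For large
$\lambda$, we solve
\begin{equation}\label{resolvent}
(\lambda+\Lambda)U=\sum_kX_k(\xi_k+X_kU)
\end{equation}
by Galerkin's method. Testing the projected equation with $U$ in $H^q$ gives
\[
\lambda\|U\|_q^2+\|U\|_{q+1/2}^2+\sum_k(\xi_k+X_kU,X_kU)_q
\le C\sum_k\|\xi_k\|_q\|\xi_k+X_kU\|_q\|U\|_q ,
\]
and hence
\begin{equation}\label{Ubound}
(\lambda-CS)\|U\|_q^2+\|U\|_{q+1/2}^2+\frac12\sum_k\|X_kU\|_q^2\le CS .
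\end{equation}
For the homogeneous equation the same computation gives zero on the right. So the
Galerkin system is solvable for $\lambda>CS$, and a weak limit $U$ of its solutions
satisfies \eqref{resolvent} and \eqref{Ubound}.

In case (C), \eqref{Ubound} says that $U\in H^{s+2}$. In case (B), the matrix
$\sum_k\xi_k\otimes\xi_k$ has an inverse in the algebra $H^{s+1}$, and
\[
\Big(\sum_k\xi_k\otimes\xi_k\Big)\nabla U^i=\sum_k\xi_k\,X_kU^i\in H^{s+1}.
\]
So again $U\in H^{s+2}$. In both cases
$\sum_kX_k^2\Psi=(\lambda+\Lambda)U\in H^{s+1}$. Finally, \eqref{Ubound} gives
$\|DU\|_\infty\le\frac12$ for large $\lambda$, and then $\Psi$ is a diffeomorphism.
\end{proof}

\subsection{\emph{A priori} estimates and continuity in time}\label{s-apriori}

\begin{proof}[Proof of Lemma \ref{apriori}]
i) We have $\Lambda^sf^n=M_nf^n$ and $\|P_ng\|_s\le\|M_ng\|_0$. It\^o's formula, together
with \eqref{k1}, \eqref{k3}, \eqref{k4}, \eqref{good} and \eqref{Kt}, therefore gives
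\eqref{energy} for $f^n$. The corresponding velocity is bounded in $C^1$ on
$[0,\rho_n]$. We square the integral form of \eqref{energy}, and conclude by Doob's and
Gr\"onwall's inequalities.

ii) In the same way, $d\|M_nf\|_0^2=\alpha^ndt+\sum_k\beta_k^ndB^k$ on $[0,\tau]$, where
$|\alpha^n|$ and $\beta^n$ obey the bounds in \eqref{energy}. Extend these coefficients
by zero after $\tau$. They are bounded in $L^2(\Xi\times[0,T];\R\times\ell^2)$. By
Mazur's lemma, there are convex combinations of the $(\alpha^m,\beta^m)$ with $m\ge n$
which converge strongly as $n\to\infty$. The limit $(\alpha,\beta)$ obeys the same
bounds. Along a subsequence, the corresponding integrals converge uniformly in time,
almost surely. The same combinations of the $\|M_mf_t\|_0^2$ converge to $\|f_t\|_s^2$
for every $t\le\tau$. Thus \eqref{energy} holds simultaneously for all $t\le\tau$, and
$\|f_t\|_s$ is continuous. The paths of $f$ are bounded in $H^s$ and continuous in
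$H^{s'}$, so they are weakly continuous in $H^s$. They are therefore strongly continuous.
\end{proof}

\subsection{Norm inflation}\label{s-infl}

Fix $n$, and put $T=2d_n$, $\Omega=\Omega_n$ and $r=s+1$. In this subsection the
subscripts $1,2,3$ denote components. The flow $\bar\eta_t$ of $\bar v$ preserves $x_3$
and horizontal area. Let $\Sigma\subset\T^2$ be the open disc with centre $(0,d_n)$ and
radius $d_n/20$. Particles starting in $\Sigma\times\T$ remain in the core of the $n$-th
column, where $\bar\omega=2\Omega e_3$ and $D\bar v\,z=\Omega\,e_3\times z$.

Let $\Pi=K\curl$ be the Leray projection. The linear response of the particle positions
to a smooth divergence-free noise field $\zeta$ is described by
\begin{equation}\label{lin}
dy+[\bar v,y]\,dt=\Pi(y\times\bar\omega)\,dt+\zeta\,dB,\qquad y|_{t=0}=0 .
\end{equation}
The homogeneous equation is a bounded perturbation of a transport equation, so its
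propagator $S_{t,u}$ is bounded on every $H^q$. The solution
$y=\int_0^tS_{t,u}\zeta\,dB_u$ is divergence free and has all moments in
$C([0,T];H^q)$, for every $q$. Put $\Theta_t=y_3(t,\bar\eta_t)$.

Call $(\zeta,g,\varphi)$ a \emph{test triple} if $\zeta$ and $g$ are smooth
divergence-free fields supported in $D_n$, with $g_3=0$, and $\varphi$ is a smooth
function supported in $\Sigma\times\T$, with $\|\varphi\|_0=1$. To it we associate the
divergence-free fields
\[
\xi^N=N^{-1}\zeta+N^{-r}g\sin Nx_3,\qquad N\in2\pi\mathbb N,
\]
and the random variable
\[
\mathcal J=2\int_0^T\ip{g_2(\bar\eta_t)\sin\Theta_t}\varphi\,dB_t
+\int_0^T\ip{(\zeta_3g_2)(\bar\eta_t)\cos\Theta_t}\varphi\,dt .
\]
We shall use that $N^{-q}\|Fe^{iNx_3}\|_q\to\|F\|_0$ as $N\to\infty$, for smooth $F$ and
real $q$.

\begin{lemma}\label{hf}
There is a constant $C_0$, independent of the test triple, with the following property.
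For each $N$, equation \eqref{ito} with noise $\xi^N$ has a local solution
$(\rho_N,\omega^N)$ in $H^s$ with $\rho_N\le T$, which vanishes near $D_{<n}$, and
\[
\lim_{N\to\infty}\PP\Big(|\mathcal J|\le
C_0\big(1+\sup_{t\le\rho_N}\|\omega^N_t\|_s^2\big)\Big)=1 .
\]
\end{lemma}

\begin{proof}
We omit the index $N$. Constants $C$ may depend on the triple, but not on $N$. Fix $s'$
with $\max(\frac32,s-1)<s'<s$, and put $r'=s'+1$, so that $\max(\frac52,s)<r'<r$. Since
$g_3=0$,
\begin{equation}\label{bN}
b=\xi\cdot\nabla\xi=N^{-2}\zeta\cdot\nabla\zeta+N^{-r}\zeta_3\,g\cos Nx_3
+O_{L^\infty}(N^{-r-1}).
\end{equation}
We have $N\xi\to\zeta$ in $C^1$, $\|\xi\|_r\le C$, and
$\|b\|_r\le C\|\xi\|_\infty\|\xi\|_{r+1}\le C$. By interpolation, $\xi$ and $b$ tend to
zero in $H^{r'}$.

\textbf{Step 1} (convergence to the background flow). By Theorems \ref{main} and
\ref{bkm}, the maximal solution $\omega$ is smooth in space. Let $\eta$ be its
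Lagrangian flow,
\[
\eta_t=\mathrm{id}+\int_0^tv(\eta)\,du+I_t,\qquad
I_t=\int_0^t\xi(\eta)\,dB+\frac12\int_0^tb(\eta)\,du .
\]
It consists of smooth volume-preserving diffeomorphisms, and Cauchy's formula
$\omega_t(\eta_t)=\omega_0\cdot\nabla\eta_t$ holds. Indeed, pulling back by
$\exp(B_t\xi)$ removes the noise and reduces these statements to the classical ones.

Choose $\delta_0>0$, independently of the triple, so small that the following holds
whenever $t\le T$ and $\|\eta'-\bar\eta_t\|_{r'}\le\delta_0$. The map $\eta'$ is a
diffeomorphism, composition with it is uniformly bounded on $H^{r'}$ and on $H^s$, and
$\eta'(\operatorname{supp}\omega_0)$ does not meet $D_{<n}$. Let
\[
\rho=T\wedge\inf\{t:\|\omega_t-\bar\omega_t\|_{s'}+\|\eta_t-\bar\eta_t\|_{r'}\ge\delta_0\}.
\]
Then $\rho<\tau_{\max}$, and $\omega$ vanishes near $D_{<n}$ on $[0,\rho]$.

Condition (A) holds uniformly in $N$, and $\|v\|_{C^1}\le C$ on $[0,\rho]$. After
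localisation, \eqref{energy} gives $\E\sup_{t\le\rho}\|\omega_t\|_s^4\le C$, as in the
proof of Lemma \ref{apriori} i). Moreover $\bar\omega$ solves \eqref{ito} with error
$C/N$. Proposition \ref{stab} and interpolation give
$\E\sup_{t\le\rho}\|\omega_t-\bar\omega_t\|_{s'}^2\to0$. By the choice of $\delta_0$, we
also have $\E\sup_{t\le\rho}\|I_t\|_{r'}^2\to0$ and, on $[0,\rho]$,
\[
\|v(\eta)-\bar v(\bar\eta)\|_{r'}
\le C\big(\|\omega-\bar\omega\|_{s'}+\|\eta-\bar\eta\|_{r'}\big).
\]
Gr\"onwall's lemma gives $\E\sup_{t\le\rho}\|\eta_t-\bar\eta_t\|_{r'}^2\to0$. Hence
$\PP(\rho=T)\to1$.

\textbf{Step 2} (the vertical displacement). Let $w=-[y,\bar\omega]$, so that
$Kw=\Pi(y\times\bar\omega)$. By \eqref{lin} and the Jacobi identity,
\[
dw+(\Lie_{\bar v}w+\Lie_{Kw}\bar\omega)\,dt+\Lie_\zeta\bar\omega\,dB=0 .
\]
Thus $z=N(\omega-\bar\omega)-w$ starts from zero and satisfies
\[
dz+(\Lie_vz+\Lie_{Kz}\bar\omega+\Lie_{v-\bar v}w)\,dt
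+(\Lie_{N\xi}\omega-\Lie_\zeta\bar\omega)\,dB=\tfrac N2\Lie_\xi^2\omega\,dt .
\]
On $[0,\rho]$ we have $|\ip{\Lie_vz+\Lie_{Kz}\bar\omega}z|\le C\|z\|_0^2$ and, by
\eqref{low},
\begin{gather*}
\|\Lie_{v-\bar v}w\|_0\le C\|\omega-\bar\omega\|_{s'}\|w\|_1,\qquad
\|\Lie_{N\xi}\omega-\Lie_\zeta\bar\omega\|_0
\le C\big(\|N\xi-\zeta\|_{C^1}+\|\omega-\bar\omega\|_1\big),\\
N|\ip{\Lie_\xi^2\omega}z|\le CN^{-1}\|z\|_1
\le C\big(\|\omega-\bar\omega\|_1+N^{-1}\|w\|_1\big).
\end{gather*}
By Step 1, these three quantities tend to zero in mean square, uniformly on $[0,\rho]$.
It\^o's formula and Gr\"onwall's lemma give $\sup_t\E\|z_{t\wedge\rho}\|_0^2\to0$.

Let $\Theta^N=N(\eta_3-x_3)$. Since $\bar v_3=0$,
\begin{align*}
d\Theta^N&=\big(K(w+z)+\tfrac N2b\big)_3(\eta)\,dt+\zeta_3(\eta)\,dB,\\
d\Theta&=(Kw)_3(\bar\eta)\,dt+\zeta_3(\bar\eta)\,dB .
\end{align*}
The flow $\eta$ preserves volume, and $N\|b\|_\infty\to0$. We conclude that
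\begin{equation}\label{theta}
\sup_{t\le T}\E\|\Theta^N_{t\wedge\rho}-\Theta_{t\wedge\rho}\|_0^2\to0 .
\end{equation}

\textbf{Step 3} (the oscillating part of the flow). Put
$\mathcal J^N=4N^r\ip{(I_\rho)_2}{\varphi\cos Nx_3}$. The terms $N^{-1}\zeta$ in $\xi$
and $N^{-2}\zeta\cdot\nabla\zeta$ in \eqref{bN} contribute integrands of size
$O(N^{r-1-r'})=o(1)$, by the duality between $H^{r'}$ and $H^{-r'}$. The remainder in
\eqref{bN} contributes $O(1/N)$. So, up to terms which tend to zero in probability,
\begin{align*}
\mathcal J^N={}&4\int_0^\rho\ip{g_2(\eta)\sin(Nx_3+\Theta^N)}{\varphi\cos Nx_3}\,dB\\
&+2\int_0^\rho\ip{(\zeta_3g_2)(\eta)\cos(Nx_3+\Theta^N)}{\varphi\cos Nx_3}\,dt .
\end{align*}
The integrands are bounded. By Step 1 and \eqref{theta}, we may replace
$(\rho,\eta,\Theta^N)$ by $(T,\bar\eta,\Theta)$. By the Riemann--Lebesgue lemma,
$2\sin(Nx_3+\Theta)\cos Nx_3$ and $2\cos(Nx_3+\Theta)\cos Nx_3$ converge weakly to
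$\sin\Theta$ and $\cos\Theta$. Hence $\mathcal J^N\to\mathcal J$ in probability.

\textbf{Step 4} (conclusion). Cauchy's formula gives
\[
\omega_0\cdot\nabla I_\rho=\omega_\rho(\eta_\rho)-\omega_0
-\int_0^\rho(\omega\cdot\nabla v)(\eta)\,dt .
\]
Since $H^s$ is an algebra,
$\|\omega_0\cdot\nabla I_\rho\|_s\le C_1(1+\sup_{t\le\rho}\|\omega_t\|_s^2)$. Here $C_1$
is independent of the triple, by the choice of $\delta_0$. On the support of $\varphi$
we have $\omega_0=2\Omega e_3$, so an integration by parts gives
\[
N^s\ip{\omega_0\cdot\nabla(I_\rho)_2}{\varphi\sin Nx_3}
=-\tfrac12\Omega\,\mathcal J^N-2\Omega N^s\ip{(I_\rho)_2}{\partial_3\varphi\,\sin Nx_3}.
\]
The last term is at most $C\|I_\rho\|_s$, which tends to zero in probability. The left
side is at most $(1+o(1))\|\omega_0\cdot\nabla I_\rho\|_s$ in absolute value. The lemma
follows, with $C_0=1+4C_1/\Omega$.
\end{proof}

To make $\mathcal J$ large, we need $\zeta_3$ to be large at points where $\Theta$ is
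small. The first property says that $\Theta$ has a large quadratic variation, so the
drift in \eqref{lin} must act as a strong restoring force. The effect resembles the
area anomaly for physical Brownian motion \cite{FGL}. We compute the response by the
geometric optics method of \cite{FV,LH}.

\begin{lemma}\label{waves}
For all $A',\varepsilon>0$ there is a test triple with $\|g\|_0<\varepsilon$ and
$\PP(\mathcal J>A')>1-\varepsilon$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$, supported in the interior of $D_n$, with
$\chi(\frac32d_n,d_n,0)\neq0$, and let $\chi_0=\chi|_{x_3=0}$. Fix a non-negative
$\varphi_0\in C_c^\infty(\Sigma)$, of norm one in $L^2(\Sigma)$ and positive at the
centre. The centre moves along $(t,d_n)$, so
\[
c_*:=\frac12\int_0^T\!\!\int_\Sigma\chi_0^2(\bar\eta_t)\,\varphi_0\,dx_1dx_2\,dt>0 .
\]
We shall choose a large $\Gamma$, then a large $L$, and then a small $\delta$. Constants
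$C$ are independent of all three, while the symbol $O(\cdot)$ may depend on $\Gamma$.

\textbf{Step 1} (the kernel). The functions $\cos\lambda t$ with $0\le\lambda<2\Omega$
span a dense subspace of $C[0,T]$. Indeed, a measure which annihilates them has
vanishing even moments, and even polynomials are dense in $C[0,T]$. So there is a
finite real sum
\[
\kappa(t)=\sum_jc_j\cos\lambda_jt,\qquad 0\le\lambda_j<2\Omega,\qquad
\kappa(0)=\Gamma,\qquad\|\kappa\|_{L^2(0,T)}\le1/\Gamma .
\]
Write $\lambda_j=2\Omega\nu_j(1+\nu_j^2)^{-1/2}$, and put $p_j=(1,0,\nu_j)$ and
$a_j=(-\nu_j,0,1)$. Define
\[
\zeta=L^{-1}\curl\Big(\chi\sum_jc_j\sin(Lp_j\cdot x)\,e_2\Big).
\]
Call a family of fields \emph{negligible} if it is $O(L^{-1})$ in $L^2$ and $O(1)$ in
$H^1$. Its trace on the plane $x_3=0$ is then $O(L^{-1/2})$ in $L^2(\T^2)$. Up to a
negligible field, $\zeta$ is the real part of $\sum_jc_j\chi a_je^{iLp_j\cdot x}$.

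\textbf{Step 2} (geometric optics). Fix $j$, which we omit, and fix $u\in[0,T]$. Let
$\Phi$ be the phase transported by $\bar v$ which equals $p\cdot x$ on $D_n$ at time $u$.
It is defined on the image of $D_n$ under the flow, and $\nabla\Phi\ne0$ there. Write
$\pi_p$ for the orthogonal projection onto $p^\perp$. Let $F$ be smooth and supported in
the interior of this image. Up to negligible fields, $(\pi_{\nabla\Phi}F)e^{iL\Phi}$ and
$(F-\pi_{\nabla\Phi}F)e^{iL\Phi}$ are equal, respectively, to
\[
\frac1{iL}\curl\Big(\frac{F\times\nabla\Phi}{|\nabla\Phi|^2}e^{iL\Phi}\Big)
\qquad\text{and}\qquad
\frac1{iL}\nabla\Big(\frac{F\cdot\nabla\Phi}{|\nabla\Phi|^2}e^{iL\Phi}\Big).
\]
Hence $\Pi(Fe^{iL\Phi})-(\pi_{\nabla\Phi}F)e^{iL\Phi}$ is negligible. Let $Z$ solve
\[
\partial_tZ+[\bar v,Z]=\pi_{\nabla\Phi}(Z\times\bar\omega),\qquad Z|_{t=u}=\chi a ,
\]
which is a linear ordinary differential equation along each trajectory. Then
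$Ze^{iL\Phi}$ solves the homogeneous form of \eqref{lin} with a negligible residual. By
Duhamel's formula, $S_{t,u}(\chi ae^{iLp\cdot x})-Ze^{iL\Phi}$ is negligible, uniformly
in $0\le u\le t\le T$.

Now follow a trajectory in the core. Let $R_t$ be the rotation about $e_3$ through the
angle $\Omega(t-u)$. Then $\nabla\Phi=R_tp$ and $Z=\chi(\bar\eta_u)R_tW$, where
$\dot W=2\Omega\,\pi_p(W\times e_3)$ and $W(u)=a$. We have $a\times e_3=\nu e_2$ and
$\pi_p(e_2\times e_3)=-\nu(1+\nu^2)^{-1}a$. So $W=\alpha a+\beta e_2$, with
\[
\dot\alpha=-2\Omega\nu(1+\nu^2)^{-1}\beta,\qquad\dot\beta=2\Omega\nu\alpha .
\]
Therefore $Z_3=\chi(\bar\eta_u)\,\alpha=\chi(\bar\eta_u)\cos\lambda(t-u)$.

\textbf{Step 3} (cancellation on a plane). On the plane $x_3=0$, all the phases
$p_j\cdot x$ are equal to $x_1$. Summing over $j$, we obtain
\[
(S_{t,u}\zeta)_3(\bar\eta_t)=\kappa(t-u)\,(\chi_0\cos Lx_1)(\bar\eta_u)+O(L^{-1/2})
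\qquad\text{in }L^2(\Sigma\times\{0\}).
\]
The It\^o isometry gives
\begin{equation}\label{small}
\sup_{t\le T}\int_\Sigma\E|\Theta_t(x_1,x_2,0)|^2\,dx_1dx_2\le C\Gamma^{-2}+O(L^{-1}).
\end{equation}
On the other hand, $\zeta_3=\Gamma\chi_0\cos Lx_1+O(L^{-1})$ uniformly on this plane.

\textbf{Step 4} (conclusion). Let $\psi_\delta(x_3)$ be smooth, supported in
$[-\delta,\delta]$, and of norm one in $L^2$. Put
\[
g=\Gamma^{-1/2}L^{-1}\psi_\delta\,(-\partial_2,\partial_1,0)(\chi_0\sin Lx_1),
\qquad\varphi=\varphi_0\psi_\delta .
\]
For $\delta<d_n$ this completes a test triple. We have $\|g\|_0\le C\Gamma^{-1/2}$ and
$g_2=\Gamma^{-1/2}\psi_\delta\,(\chi_0\cos Lx_1+O(L^{-1}))$. Let
$\mathcal J_0=\int_0^T\ip{(\zeta_3g_2)(\bar\eta_t)}\varphi\,dt$. Since
$|1-\cos\Theta|\le|\Theta|$,
\[
\E|\mathcal J-\mathcal J_0|\le C\|g\|_0
+\int_0^T\big\langle|\zeta_3g_2|(\bar\eta_t)\,\E|\Theta_t|,|\varphi|\big\rangle\,dt .
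\]
As $\delta\to0$, the weight $\psi_\delta^2$ concentrates on $x_3=0$. The other factors
are continuous and independent of $\delta$. By Step 3, and because
$\cos^2Lx_1\to\frac12$ weakly,
\[
\lim_{L\to\infty}\lim_{\delta\to0}\mathcal J_0=c_*\Gamma^{1/2},\qquad
\limsup_{L\to\infty}\limsup_{\delta\to0}\E|\mathcal J-\mathcal J_0|\le C\Gamma^{-1/2}.
\]
For large $\Gamma$, the claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infl}]
Apply Lemma \ref{waves} with $A'=C_0(1+A^2)$. Since $r>2$,
\[
\limsup_{N\to\infty}\big(\|\xi^N\|_r+\|\xi^N\|_{C^2}\big)\le\|g\|_0<\varepsilon .
\]
By Lemma \ref{hf}, for large $N$ we have $\sup_{t\le\rho_N}\|\omega^N_t\|_s>A$ with
probability at least $1-\varepsilon$. Take $\xi=\xi^N$, and stop $\omega^N$ at $\rho_N$
or when its norm reaches $A$, whichever comes first.
\end{proof}

\subsection{Proof of the bounds on Lie derivatives}\label{s-lie}

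\begin{proof}[Proof of Lemma \ref{key}]
The symbol $m$ is bounded. By \eqref{low}, all the left-hand sides are therefore
continuous in $(u,f)\in C^1\times H^1_\sigma$, and we may assume that $u$ and $f$ are
smooth.

\textbf{Step 1} (an identity). Write $\gamma=u\cdot\nabla u$ and $\Lie_u=X+A_u$, where
$X=u\cdot\nabla$ and $A_u=(\dv u)I-Du$. Then
\[
M\Lie_u=XM+T_u,\qquad T_u=[M,X]+MA_u .
\]
With $F=Mf$ and $G=T_uf$, this gives
\begin{equation}\label{id1}
\ip{M\Lie_uf}F=-\frac12\int(\dv u)|F|^2\,dx+\ip GF .
\end{equation}
Define $\mathcal R=T_u\Lie_u-XT_u+T_\gamma$. Then
\[
M(\Lie_u^2+\Lie_\gamma)f=X^2F+\gamma\cdot\nabla F+2XG+\mathcal Rf .
\]
Hence the expression inside the absolute value in \eqref{k2} is
\[
\frac12\int(X^2+\gamma\cdot\nabla)|F|^2\,dx+2\int X(F\cdot G)\,dx
+\|G\|_0^2+\ip{\mathcal Rf}F .
\]
We integrate by parts and use $u\cdot\nabla Du=D\gamma-(Du)^2$. The expression becomes
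\begin{equation}\label{id2}
\frac12\int\big((\dv u)^2-\tr[(Du)^2]\big)|F|^2\,dx-2\int(\dv u)\,F\cdot G\,dx
+\|G\|_0^2+\ip{\mathcal Rf}F .
\end{equation}
The same formula for $u\cdot\nabla Du$ gives $XA_u-A_uX=A_\gamma-Q$, where
$Q=\tr[(Du)^2]I-(Du)^2$. So the terms containing $A_\gamma$ cancel in $\mathcal R$:
\[
\mathcal R=[[M,X],X]+[M,\gamma\cdot\nabla]+[M,X]A_u+T_uA_u+MQ .
\]
Summing over repeated indices, we have
\begin{align*}
[[M,X],X]&=[[M,u^i],u^j]\partial_i\partial_j+[M,u^i](\partial_iu^j)\partial_j
-u^i[M,\partial_iu^j]\partial_j,\\
[M,\gamma\cdot\nabla]&=[M,u^i](\partial_iu^j)\partial_j+u^i[M,\partial_iu^j]\partial_j .
\end{align*}
Therefore
\begin{equation}\label{R}
\mathcal R=[[M,u^i],u^j]\partial_i\partial_j+2[M,u^i](\partial_iu^j)\partial_j
+[M,X]A_u+T_uA_u+MQ .
\end{equation}
For $M=I$ we have $T_u=A_u$ and $\mathcal R=A_u^2+Q$. The assertions for this case
follow from \eqref{id1} and \eqref{id2}.

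\textbf{Step 2} (commutators). Let $\delta_am(p)=m(p+a)-m(p)$. We claim that
\begin{align*}
\jb p\,|\delta_am(p)|&\le C\jb a\,(\jb a^s+\jb p^s),\\
\jb p^2|\delta_a\delta_cm(p)|&\le C\jb a\jb c\,(\jb a^s+\jb c^s+\jb p^s).
\end{align*}
The first bound follows from the mean value theorem, since $s\ge1$. For the second, let
$|c|\le|a|$. If $|a|\le\jb p/4$, Taylor's formula gives
$|\delta_a\delta_cm(p)|\le C|a||c|\jb p^{s-2}$. Otherwise $\jb p\le4|a|$ and
$|\delta_a\delta_cm(p)|\le|\delta_cm(p+a)|+|\delta_cm(p)|\le C|c|\jb a^{s-1}$. This
proves the claim.

These differences are the multilinear symbols of the first and second commutators.
Young's convolution inequality and $\|\hat h\|_{\ell^1}\le C\|h\|_s$ therefore give
\[
\|[M,u^i]h\|_0\le C\|u\|_{s+1}\|h\|_{s-1},\qquad
\|[[M,u^i],u^j]h\|_0\le C\|u\|_{s+1}^2\|h\|_{s-2}.
\]
Multiplication by an element of $H^s$ is bounded on $H^s$ and on $H^{s-1}$. Hence
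$\|T_uf\|_0\le C\|u\|_{s+1}\|f\|_s$ and, by \eqref{R},
$\|\mathcal Rf\|_0\le C\|u\|_{s+1}^2\|f\|_s$. Inserting these bounds in \eqref{id1} and
\eqref{id2} proves \eqref{k1} and \eqref{k2}.

\textbf{Step 3} (the tame bound). For $M=M_n$,
\[
T_uf=[J_n,X]\Lambda^sf+J_n\Lambda^s(A_uf)+J_n[\Lambda^s,u^i]\partial_if .
\]
Put $E=\|u\|_{C^1}\|f\|_s+\|u\|_{s+1}\|f\|_\infty$. The first term is at most $CE$ in
$L^2$ by Friedrichs' commutator lemma, and the second by the product rule in
$H^s\cap L^\infty$. For the third we use \eqref{KP} with $a=2s/(s-1)$ and $a'=2s$,
together with the Gagliardo--Nirenberg inequalities (see \cite{BM})
\[
\|\Lambda^su\|_{L^a}\le C\|u\|_{C^1}^{1/s}\|u\|_{s+1}^{1-1/s},\qquad
\|\nabla f\|_{L^{2s}}\le C\|f\|_s^{1/s}\|f\|_\infty^{1-1/s}.
\]
The product of the right-hand sides is at most $CE$. Thus $\|T_uf\|_0\le CE$, and
\eqref{k3} follows from \eqref{id1}.
\end{proof}

\end{document}
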